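\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{times}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}
\setlist{topsep=1ex,itemsep=0.5ex}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\one}{\mathbf{1}}
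\newcommand{\eps}{\varepsilon}
\newcommand{\define}{\triangleq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Fractional Averaging without Stochastic Sewing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the averaging principle of Li and Sieber for fully coupled slow-fast systems driven by two fractional Brownian motions. The hypotheses are theirs, and so is the conclusion: convergence in probability in H\"older norm. We compare the fast motion, path by path, with stationary solutions of the frozen equation. These are independent of the slow noise, so that neither the stochastic sewing lemma nor a quenched ergodic theorem is needed.
\end{abstract}

{\hypersetup{hidelinks}\tableofcontents}

\section{Introduction and Main Result}

This article concerns the limit $\eps\to0$ in the system
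\begin{alignat}{2}
 dX^\eps_t&=f(X^\eps_t,Y^\eps_t)\,dt+g(X^\eps_t,Y^\eps_t)\,dB_t,&\qquad X^\eps_0&=X_0\in\R^d,\label{eq:slow}\\
 dY^\eps_t&=\eps^{-1}b(X^\eps_t,Y^\eps_t)\,dt+\eps^{-\hat H}\sigma\,d\hat B_t,&\qquad Y^\eps_0&=Y_0\in\R^n.\label{eq:fast}
\end{alignat}
The noises are independent fractional Brownian motions (fBms). The first takes values in $\R^m$ and has Hurst parameter $H\in(\frac12,1)$; the second takes values in $\R^n$ and has Hurst parameter $\hat H\in(1-H,1)$. The $n\times n$ matrix $\sigma$ is non-zero, $X_0$ and $Y_0$ are arbitrary random variables, and integrals against $B$ are Young integrals.

Following Khasminskii \cite{Kha68}, one freezes the slow variable and considers
\begin{equation}\label{eq:frozen}
 dy_t=b(x,y_t)\,dt+\sigma\,d\hat B_t,\qquad x\in\R^d.
\end{equation}
If $\pi^x$ is the one-time marginal of the stationary solution, the candidate for the limit of $X^\eps$ is
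\begin{equation}\label{eq:averaged}
 d\bar X_t=\bar f(\bar X_t)\,dt+\bar g(\bar X_t)\,dB_t,\qquad\bar X_0=X_0,
\end{equation}
with $\bar f(x)\define\int f(x,y)\,\pi^x(dy)$ and $\bar g(x)\define\int g(x,y)\,\pi^x(dy)$.

Two things stand in the way of a direct proof. The H\"older norm of $g(X^\eps,Y^\eps)$ diverges, so Young's inequality gives no uniform bound. And $Y^\eps$ depends on $B$ through the feedback, so the integral in \eqref{eq:slow} is not a Wiener integral. Hairer and Li \cite{HL20} overcame both obstacles for a Markovian fast motion with L\^e's stochastic sewing lemma \cite{Le20}. Li and Sieber \cite{LS22} extended that approach to \eqref{eq:slow}--\eqref{eq:fast}. Since stochastic sewing involves conditioning on the past, they had to develop a quantitative ergodic theory for the conditioned fractional dynamics. Their proof is the only one we know of. Pathwise arguments are available when $g$ does not depend on the fast variable \cite{PSX24,Xu26}, but in that case the first obstacle is absent.

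We work under the assumptions of \cite{LS22}. Write $Q_M\define[-M,M]^d$.

\begin{condition}\label{cond:b}
There are constants $C$, $L$, and $L_M$, $M\in\N$, such that, for all $y,y'\in\R^n$,
\begin{alignat*}{2}
 |b(x,y)|\leq C(1+|x|+|y|),\qquad|b(x,y)-b(x,y')|&\leq L|y-y'|&\qquad&\forall\,x\in\R^d,\\
 |b(x,y)-b(x',y)|&\leq L_M|x-x'|&&\forall\,x,x'\in Q_M.
\end{alignat*}
\end{condition}

\begin{definition}
A Lipschitz map $v:\R^n\to\R^n$ belongs to $\rS(\kappa,R,\lambda)$ if $\langle v(y)-v(z),y-z\rangle$ is at most $\lambda|y-z|^2$ for all $y,z$, and at most $-\kappa|y-z|^2$ whenever $|y|,|z|\geq R$.
\end{definition}

\begin{theorem}[Fractional Averaging Principle, \cite{LS22}]\label{thm:main}
Let $f,g\in\C^2_b$, $\alpha<H$, and $\kappa,R,L>0$. There is a $\lambda_0>0$ with the following property. Whenever $b$ satisfies Condition~\ref{cond:b} with the constant $L$, and $b(x,\cdot)\in\rS(\kappa,R,\lambda_0)$ for all $x\in\R^d$:
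\begin{enumerate}
 \item\label{it:law} For each $x\in\R^d$, equation \eqref{eq:frozen} has exactly one stationary path space law.
 \item\label{it:conv} If $\bar g\in\C^2_b$, then \eqref{eq:averaged} has a unique pathwise solution and, for every $T>0$, $X^\eps\to\bar X$ in probability in $\C^\alpha([0,T],\R^d)$ as $\eps\to0$.
\end{enumerate}
\end{theorem}

In \cite{LS22} the threshold $\lambda_0$ is chosen after all the data, including $b$, have been fixed, and its construction involves $\kappa,R,L,\sigma,H,\hat H$, and $\alpha$. Ours is given by the explicit formula \eqref{eq:lambda}, with $p$ as in \eqref{eq:p}, and depends only on these quantities and on $d$. We do not need $\sigma$ to be invertible, nor the initial values to be adapted or integrable. The geometric ergodic theorem in total variation, which is a separate result of \cite{LS22}, is neither used nor reproved here.

The idea of the proof is the following. For deterministic $x$, let $Z^{x,\eps}$ be the stationary solution of \eqref{eq:fast} with $X^\eps$ replaced by $x$. It is a function of the fast noise alone, so $\int g(x,Z^{x,\eps})\,dB$ \emph{is} a Wiener integral. Its variance formula and Kolmogorov's theorem show that it converges to $\bar g(x)B$, uniformly in $x$. Now consider a time interval of length $\eps$. On it, $X^\eps$ stays within about $\eps^H$ of some point $x$, and the fast dynamics is contractive on average, so $Y^\eps$ stays within about $\eps^H$ of $Z^{x,\eps}$. At this scale Young's inequality loses nothing. Replacing $g(X^\eps,Y^\eps)$ by $g(x,Z^{x,\eps})$ therefore costs about $\eps^{2H}$ per interval, and $\eps^{2H-1}\to0$ in total. This second half of the argument is deterministic, so the feedback causes no difficulty.

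In this way we dispense with the quenched ergodic theorems of \cite{LS22} and their Girsanov coupling, with mixed Wiener--Young integrals and stochastic sewing, and with all moment bounds on $X^\eps$. The control argument and Cameron--Martin estimate of \cite{LS22} are replaced by varying a single Gaussian coordinate of the noise. Apart from textbook facts, the only result we import is the well-posedness of Young equations.

Several ingredients are borrowed. The mechanism of contraction, in which the noise pushes the solution into the contractive region, is that of \cite{PR20,LS22}. The pullback construction of stationary solutions is standard, see e.g.\ \cite{GKN09}, and such solutions were used for fractional averaging by Pei, Schmalfuss, and Xu \cite{PSX24}. Integrals with a frozen slow variable serve as local approximations in \cite{HL20}. Treating a Wiener integral with a spatial parameter as the driver of a nonlinear Young equation is an idea of Galeati and Harang \cite{GH22}, which builds on \cite{CG16,HL20}; nonlinear Young integrals also appear in the fluctuation theory of \cite{LPSY25}. Our bisection argument is the usual proof of the deterministic sewing lemma \cite{FdLP06,Gub04}, and we identify the limit by its local expansion as in \cite{Dav08}. What we add is the observation that the bisection can be stopped at scale $\eps$, where a pathwise comparison with finitely many stationary solutions takes over.

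\paragraph{Outline of the article.} Notation and standard facts are collected in \S\ref{sec:prelim}. The frozen equation is studied in \S\ref{sec:frozen}, which gives part \ref{it:law} of Theorem~\ref{thm:main}. Part \ref{it:conv} is proved in \S\ref{sec:averaging}.

\section{Preliminaries}\label{sec:prelim}

For a path $u$ we put $u_{s,t}\define u_t-u_s$. Its supremum norm and its $\beta$-H\"older seminorm on an interval $I$ are $|u|_{\infty;I}$ and $|u|_{\beta;I}$, and we drop $I$ when it is clear. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$. Constants implicit in $\lesssim$ never depend on $\eps$ or on the time and space variables being estimated.

\subsection{The Fast Noise and Stationary Solutions}\label{sec:stationary}

After enlarging the probability space, we may assume that $\hat B$ is defined on $\R$ by the Mandelbrot--Van Ness formula \cite{MVN68}
\begin{equation}\label{eq:mvn}
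 \hat B_{s,t}=c_{\hat H}\int_\R\Big((t-u)_+^{\hat H-\frac12}-(s-u)_+^{\hat H-\frac12}\Big)\,dW_u,
\end{equation}
where $c_{\hat H}>0$ and $W$ is a two-sided Wiener process independent of $B$. Let $\F_t$ be the completed $\sigma$-field generated by the increments of $W$ before time $t$, and let $\theta_tW\define W_{t+\cdot}-W_t$. This shift is mixing:
\begin{equation}\label{eq:mixing}
 \lim_{|t|\to\infty}\E\big[\Phi(W)\Phi(\theta_tW)\big]=\E[\Phi(W)]^2\qquad\text{if }\Phi(W)\in L^2.
\end{equation}
Indeed, this is clear if $\Phi$ depends only on the increments in a bounded interval, and such functionals are dense in $L^2$.

A \emph{stationary path space law} for \eqref{eq:frozen} is the law on $\C(\R_+,\R^n)$ of a strictly stationary solution. In \cite{LS22}, following Hairer \cite{Hai05}, the solution is also required to come from an invariant measure of the Markov process formed by $y_t$ and the past $\theta_tW|_{\R_-}$ of the noise. We shall prove existence in this narrower sense and uniqueness in the wider one.

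\subsection{Young and Wiener Integrals}

If $\beta+\gamma>1$, Young's inequality \cite{You36} states that, with norms taken on $[s,t]$,
\begin{equation}\label{eq:young}
 \Big|\int_s^t\phi_r\,d\mathfrak h_r\Big|\lesssim\big(|\phi|_\infty+|t-s|^\beta|\phi|_\beta\big)|\mathfrak h|_\gamma|t-s|^\gamma.
\end{equation}
We shall combine it with the familiar bound (cf.\ \cite[\S2]{HL20})
\begin{equation}\label{eq:composition}
 |G(U+D)-G(U)|_\beta\leq|\nabla G|_\infty|D|_\beta+|\nabla^2G|_\infty|D|_\infty|U|_\beta,
\end{equation}
valid for $G\in\C^2_b$ and paths $U,D$. It follows by adding and subtracting $G(U_t+D_s)$ in the increment from $s$ to $t$.

Suppose that $\phi$ is independent of $B$ and has H\"older paths of order greater than $1-H$. Given $\phi$, the Young integral $\int_s^t\phi\,dB$ is a limit of centred Gaussian Riemann sums. It is thus centred Gaussian, and (see \cite[\S5.1]{Nua06})
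\begin{equation}\label{eq:variance}
 \E\bigg[\Big|\int_s^t\phi_r\,dB_r\Big|^2\,\bigg|\,\phi\bigg]=H(2H-1)\int_s^t\!\!\int_s^t\langle\phi_r,\phi_u\rangle|r-u|^{2H-2}\,dr\,du.
\end{equation}
Equivalence of Gaussian moments and Minkowski's inequality in $L^{p/2}$ then give
\begin{equation}\label{eq:wiener}
 \Big\|\int_s^t\phi_r\,dB_r\Big\|_p\lesssim\sup_{r\in[s,t]}\|\phi_r\|_p\,|t-s|^H,\qquad p\geq2.
\end{equation}

We use Kolmogorov's theorem in the following form \cite[Theorem 1.4.1]{Kun90}. Let $V$ be a random field on a cube in $\R^k$ with values in a separable Banach space, and suppose that $\|V_z-V_{z'}\|_p\leq C_0|z-z'|^{\nu}$. If $0<\nu'<\nu-\frac kp$, then $V$ has a modification whose $\nu'$-H\"older seminorm has $L^p$-norm $\lesssim C_0$. The implicit constant does not depend on the Banach space.

\subsection{A One-Sided Bound on the Drift}

The next lemma is an explicit variant of \cite[Lemma 5.1]{PR20}, see also \cite[\S2.2]{LS22}. Its point is that the rate depends on only one of the two arguments.

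\begin{lemma}\label{lem:rate}
If $v\in\rS(\kappa,R,\lambda)$ with $0\leq\lambda\leq\kappa$, then
\begin{equation*}
 \langle v(y)-v(z),y-z\rangle\leq\Big(\lambda-\frac\kappa2\one_{\{|z|>9R\}}\Big)|y-z|^2\qquad\forall\,y,z\in\R^n.
\end{equation*}
\end{lemma}

\begin{proof}
Only the case $|y|<R$, $|z|>9R$ needs an argument. Choose $u$ with $|u|=R$ on the segment from $y$ to $z$. Using the definition of $\rS(\kappa,R,\lambda)$ for the pairs $(z,u)$ and $(u,y)$, we get
\begin{equation*}
 \Big\langle v(z)-v(y),\frac{z-y}{|z-y|}\Big\rangle\leq-\kappa|z-u|+\kappa|u-y|=-\kappa|z-y|+2\kappa|u-y|.
\end{equation*}
Since $|u-y|\leq2R$ and $|z-y|\geq8R$, this is at most $-\frac\kappa2|z-y|$.
\end{proof}

\section{The Frozen Fast Dynamics}\label{sec:frozen}

Throughout this section $b$ satisfies Condition~\ref{cond:b}. We call a solution of \eqref{eq:frozen} on $[s,\infty)$ \emph{adapted} if $y_s$ is $\F_s$-measurable; then $y_t$ is $\F_t$-measurable for all $t\geq s$. By linear growth and Gr\"onwall's lemma, every solution obeys
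\begin{equation}\label{eq:local}
 |y|_{\infty;I}+|y|_{\beta;I}\lesssim1+|x|+|y_s|+|\hat B|_{\beta;I},\qquad I=[s,s+2],\quad0<\beta<\hat H.
\end{equation}
The last term has moments of all orders, and its law does not depend on $s$.

\subsection{Contraction on Average}

Put $h\define L^{-1}\log\frac32$. We first show that, whatever its past, the solution has a fixed chance of being in the contractive region shortly afterwards.

\begin{lemma}\label{lem:escape}
There is a $q=q(R,L,\sigma,\hat H)\in(0,1)$ such that, for all $x\in\R^d$ and $s\in\R$, every adapted solution of \eqref{eq:frozen} on $[s,\infty)$ satisfies
\begin{equation*}
 \prob\big(|y_{s+r}|>9R\,\big|\,\F_s\big)\geq q\qquad\forall\,r\in[\tfrac h2,h].
\end{equation*}
\end{lemma}

\begin{proof}
Fix a unit vector $\mathsf e$ with $\sigma\mathsf e\neq0$, and consider the standard Gaussian variable $\xi\define h^{-1/2}\langle\mathsf e,W_{s,s+h}\rangle$. By \eqref{eq:mvn},
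\begin{equation*}
 \varphi(r)\define\E\big[\xi\,\sigma\hat B_{s,s+r}\big]=\frac{c_{\hat H}\,r^{\hat H+\frac12}}{(\hat H+\frac12)\sqrt h}\,\sigma\mathsf e,\qquad r\in[0,h].
\end{equation*}
Write $\sigma\hat B_{s,s+r}=w_r+\xi\varphi(r)$. The variable $\xi$ is uncorrelated with $w$ and with the increments of $W$ before $s$. All of these are jointly Gaussian, so $\xi$ is independent of the $\sigma$-field generated by $\F_s$ and $w$. We condition on this $\sigma$-field, which makes $y$ a function of $\xi$ alone.

Let $D_r$ be the difference of the values of $y_{s+r}$ corresponding to two values $\xi,\xi'$. Then
\begin{equation*}
 \big|D_r-(\xi-\xi')\varphi(r)\big|\leq L\int_0^r|D_u|\,du.
\end{equation*}
As $|\varphi|$ is increasing, Gr\"onwall's lemma gives $|D_u|\leq e^{Lu}|\xi-\xi'||\varphi(r)|$ for $u\leq r$. Inserting this above and using $e^{Lh}=\frac32$, we find
\begin{equation*}
 |D_r|\geq(2-e^{Lr})|\xi-\xi'||\varphi(r)|\geq\tfrac12|\xi-\xi'||\varphi(\tfrac h2)|,\qquad r\in[\tfrac h2,h].
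\end{equation*}
Hence the values of $\xi$ for which $|y_{s+r}|\leq9R$ lie in an interval of length $36R/|\varphi(\frac h2)|$. Among intervals of given length the centred one has the largest Gaussian measure, so we may take $q\define\prob\big(|\xi|>18R/|\varphi(\frac h2)|\big)$.
\end{proof}

Fix $p\geq2$ and define $\lambda_0$ by
\begin{equation}\label{eq:lambda}
 e^{-3p\lambda_0h}=1-\frac q2\big(1-e^{-p\kappa h/2}\big).
\end{equation}
The right-hand side lies between $e^{-p\kappa h/2}$ and $1$, so $0<\lambda_0\leq\frac\kappa6$. From now on we assume that $b(x,\cdot)\in\rS(\kappa,R,\lambda_0)$ for all $x$, and we set
\begin{equation*}
 a(z)\define\lambda_0-\frac\kappa2\one_{\{|z|>9R\}}.
\end{equation*}

\begin{lemma}\label{lem:exp}
Uniformly in $x\in\R^d$ and $s\leq t$, every adapted solution of \eqref{eq:frozen} on $[s,\infty)$ satisfies
\begin{equation*}
 \E\Big[\exp\Big(p\int_s^ta(y_r)\,dr\Big)\,\Big|\,\F_s\Big]\lesssim e^{-2p\lambda_0(t-s)}.
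\end{equation*}
\end{lemma}

\begin{proof}
Let $O\in[0,1]$ be the fraction of $[s,s+h]$ during which $|y|>9R$. By Lemma~\ref{lem:escape}, $\E[O\,|\,\F_s]\geq\frac q2$. By convexity,
\begin{equation*}
 \exp\Big(p\int_s^{s+h}a(y_r)\,dr\Big)=e^{p\lambda_0h}e^{-p\kappa hO/2}\leq e^{p\lambda_0h}\Big(1-\big(1-e^{-p\kappa h/2}\big)O\Big).
\end{equation*}
In view of \eqref{eq:lambda}, the conditional expectation of this quantity is at most $e^{-2p\lambda_0h}$. Iterate over consecutive intervals of length $h$, and use $a\leq\lambda_0$ on the last, incomplete one.
\end{proof}

\subsection{The Stationary Solution and Its Stability}

Let $z$ solve \eqref{eq:frozen} with $x\in Q_M$, and let $y$ solve
\begin{equation}\label{eq:moving}
 dy_t=b(x_t,y_t)\,dt+\sigma\,d\hat B_t
\end{equation}
for some continuous path $(x_t)$ in $Q_M$. The noise cancels in $y-z$, and Lemma~\ref{lem:rate} gives $\frac d{dt}|y_t-z_t|\leq a(z_t)|y_t-z_t|+L_M|x_t-x|$ for almost every $t$. Therefore
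\begin{equation}\label{eq:gronwall}
 |y_t-z_t|\leq e^{\int_s^ta(z_r)\,dr}|y_s-z_s|+L_M\int_s^te^{\int_u^ta(z_r)\,dr}|x_u-x|\,du.
\end{equation}
This bound is pathwise, so $(x_t)$ may depend on the noise in any way.

\begin{proposition}\label{prop:stationary}
For each $x\in\R^d$, equation \eqref{eq:frozen} has a solution on $\R$ of the form $Z^x_t=F^x(\theta_tW)$, where $F^x(W)$ is $\F_0$-measurable and $\|Z^x_0\|_p\lesssim1+|x|$. Its law on $\C(\R_+,\R^n)$ is the only stationary path space law. Moreover:
\begin{enumerate}
 \item\label{it:K} There is a stationary process $K^x\geq1$, which is a function of $W$, such that $\sup_x\|K^x_0\|_p<\infty$ and $K^x_{t+r}\leq e^{2\lambda_0r}K^x_t$ for $r\geq0$. If $x\in Q_M$, every solution of \eqref{eq:moving} on $[s,t]$ satisfies
 \begin{equation}\label{eq:tracking}
  |y_t-Z^x_t|\leq K^x_t\Big(e^{-\lambda_0(t-s)}|y_s-Z^x_s|+L_M\int_s^te^{-\lambda_0(t-u)}|x_u-x|\,du\Big).
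 \end{equation}
 \item\label{it:lip} We have $\|Z^x_t-Z^{x'}_t\|_p\lesssim L_M|x-x'|$ for $x,x'\in Q_M$. In particular, $\bar f$ and $\bar g$ are locally Lipschitz.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $y^s$ be the solution of \eqref{eq:frozen} which starts from $0$ at time $s$. For $s-1\leq s'\leq s\leq t$, we apply \eqref{eq:gronwall} with $z=y^s$, $y=y^{s'}$, and $x_u\equiv x$. Conditioning on $\F_s$ and using Lemma~\ref{lem:exp} and \eqref{eq:local}, we obtain
\begin{equation*}
 \|y^{s'}_t-y^s_t\|_p\lesssim e^{-2\lambda_0(t-s)}\|y^{s'}_s\|_p\lesssim(1+|x|)e^{-2\lambda_0(t-s)}.
\end{equation*}
Thus $Z^x_t\define\lim_{s\to-\infty}y^s_t$ exists in $L^p$, is $\F_t$-measurable, and has norm $\lesssim1+|x|$. Since $y^s_t(W)=y^{s-t}_0(\theta_tW)$, it has the form $F^x(\theta_tW)$. The solution map of \eqref{eq:frozen} from time $s$ to time $t$ is continuous in the initial value, so it sends $Z^x_s$ to $Z^x_t$ almost surely. Hence $Z^x$ has a version that solves \eqref{eq:frozen} on $\R$. The law of $(Z^x_t,\theta_tW|_{\R_-})$ does not depend on $t$, so it is an invariant measure in the sense of \S\ref{sec:stationary}.

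For \ref{it:K}, set
\begin{equation*}
 K^x_t\define\sup_{s\leq t}\exp\Big(\int_s^t\big(a(Z^x_r)+\lambda_0\big)\,dr\Big).
\end{equation*}
Then \eqref{eq:tracking} follows from \eqref{eq:gronwall}. The bound $a+\lambda_0\leq2\lambda_0$ gives $K^x_{t+r}\leq e^{2\lambda_0r}K^x_t$ and, together with Lemma~\ref{lem:exp},
\begin{equation*}
 \|K^x_0\|_p\leq e^{2\lambda_0}\sum_{j=0}^\infty e^{\lambda_0j}\Big\|\exp\Big(\int_{-j}^0a(Z^x_r)\,dr\Big)\Big\|_p\lesssim\sum_{j=0}^\infty e^{-\lambda_0j}.
\end{equation*}

For \ref{it:lip}, take $y=Z^{x'}$ in \eqref{eq:tracking} and let $s\to-\infty$. By stationarity the first term tends to zero in probability, which leaves $|Z^{x'}_t-Z^x_t|\leq\lambda_0^{-1}L_MK^x_t|x-x'|$ almost surely.

Finally, let $y$ be any strictly stationary solution of \eqref{eq:frozen} on $\R_+$. Construct $Z^x$ from the same noise, enlarging the probability space if necessary. For every $k>0$, part \ref{it:K} shows that
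\begin{equation*}
 |y-Z^x|_{\infty;[t,t+k]}\leq e^{2\lambda_0k}K^x_te^{-\lambda_0t}|y_0-Z^x_0|\to0
\end{equation*}
in probability as $t\to\infty$. Both processes are stationary, so they have the same law.
\end{proof}

\section{Averaging with Feedback}\label{sec:averaging}

We turn to part \ref{it:conv} of Theorem~\ref{thm:main}. After replacing $\alpha$ by a larger number below $H$, we may assume that $\alpha>\frac12\vee(1-\hat H)$, and it suffices to prove convergence in $\C^{\alpha'}$ for every $\alpha'<\alpha$. Set
\begin{equation*}
 \beta\define1-\alpha,\qquad\gamma\define\frac{\alpha+H}2,\qquad\eta\define\frac1{2\alpha}.
\end{equation*}
Then $\beta<\alpha\wedge\hat H$, $\alpha<\gamma<H$, $\beta+\gamma>1$, and $\eta<1$. We choose $p\geq2$ so large that
\begin{equation}\label{eq:p}
 \frac{3(d+1)}p<\gamma-\alpha=H-\gamma,\qquad\frac dp<1-\eta,
\end{equation}
and take $\lambda_0$ from \eqref{eq:lambda}. Fix $T>0$ and let $\eps\in(0,1]$. With $\bB_t\define(t,B_t)$, $G\define(f,g)$, and $\bar G\define(\bar f,\bar g)$, equations \eqref{eq:slow} and \eqref{eq:averaged} read $dX^\eps=G(X^\eps,Y^\eps)\,d\bB$ and $d\bar X=\bar G(\bar X)\,d\bB$.

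\subsection{Well-Posedness}

We need the following special case of a deterministic theorem of Nualart and R\u{a}\c{s}canu.

\begin{proposition}[{\cite[Theorem 5.1]{NR02}}]\label{prop:nr}
Let $\gamma\in(\frac12,1)$, $\beta\in(1-\gamma,1]$, and $\mathfrak h\in\C^\gamma([0,T],\R^m)$. Let $F(t,z)$ be continuous, and locally Lipschitz and of linear growth in $z$, uniformly in $t$. Let $\Sigma(t,z)$ and $\nabla_z\Sigma(t,z)$ be uniformly Lipschitz in $z$ and uniformly $\beta$-H\"older in $t$. Then, for each initial value, the Young equation $dz_t=F(t,z_t)\,dt+\Sigma(t,z_t)\,d\mathfrak h_t$ has exactly one solution in $\C^\gamma([0,T])$.
\end{proposition}

This applies path by path to \eqref{eq:slow}--\eqref{eq:fast}, written as an equation for the pair $(X^\eps,Y^\eps-\eps^{-\hat H}\sigma\hat B)$, because $\hat B$ is $\beta$-H\"older. It applies to \eqref{eq:averaged} because $\bar g\in\C^2_b$, and $\bar f$ is bounded and locally Lipschitz by Proposition~\ref{prop:stationary}\,\ref{it:lip}. In both cases, \eqref{eq:young} shows that any solution in the Young sense belongs to $\C^\gamma$. So $X^\eps$ and $\bar X$ exist, are unique, and are $\gamma$-H\"older.

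\subsection{Two Estimates without Feedback}\label{sec:nofeedback}

Fix $M\in\N$; implicit constants may now depend on $M$ and $T$. The Wiener process $W^\eps_t\define\eps^{-1/2}W_{\eps t}$ corresponds under \eqref{eq:mvn} to the fBm $\eps^{-\hat H}\hat B_{\eps t}$. We set
\begin{equation*}
 Z^{x,\eps}_t\define Z^x_{t/\eps}(W^\eps),\qquad K^{x,\eps}_t\define K^x_{t/\eps}(W^\eps).
\end{equation*}
These processes are independent of $B$, and $Z^{x,\eps}$ solves \eqref{eq:fast} with $X^\eps$ replaced by $x$. The pathwise argument will use them only for $x$ in the finite grid $\Gamma\define\eps\mathbb Z^d\cap Q_M$. Their size is measured by
\begin{equation*}
 \Lambda_\eps\define\max_{x\in\Gamma}\sup_{s\in[0,T]}\Big(K^{x,\eps}_s+|Z^{x,\eps}_s|+\eps^\beta|Z^{x,\eps}|_{\beta;[s,s+\eps]}\Big)\geq1.
\end{equation*}

\begin{lemma}\label{lem:Lambda}
As $\eps\to0$, we have $\eps^{\gamma-\alpha}\Lambda_\eps^3\to0$ in probability.
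\end{lemma}

\begin{proof}
For fixed $x\in Q_M$ and an integer $k\geq0$, the supremum over $s\in[k\eps,(k+1)\eps]$ is bounded in $L^p$, uniformly in $x$, $k$, and $\eps$. This follows from scaling, \eqref{eq:local}, and Proposition~\ref{prop:stationary}. There are $\lesssim\eps^{-d-1}$ relevant pairs $(x,k)$. Summing $p$-th moments gives $\|\Lambda_\eps\|_p\lesssim\eps^{-(d+1)/p}$, and we conclude by \eqref{eq:p}.
\end{proof}

The averaging error of the frozen system is the field
\begin{equation*}
 E^\eps_t(x)\define\int_0^t\big(G(x,Z^{x,\eps}_r)-\bar G(x)\big)\,d\bB_r,\qquad t\in[0,T],\ x\in Q_M.
\end{equation*}
For a function $u$ on $\Gamma$, let $|u|_\Gamma\define\max_x|u(x)|+\max_{x\neq x'}|u(x)-u(x')|/|x-x'|^\eta$. Put
\begin{equation*}
 \cE_\eps\define\sup_{0\leq s<t\leq T}\frac{|E^\eps_{s,t}|_\Gamma}{|t-s|^\gamma}.
\end{equation*}

\begin{lemma}\label{lem:field}
As $\eps\to0$, we have $\cE_\eps\to0$ in $L^p$.
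\end{lemma}

\begin{proof}
The bound \eqref{eq:wiener} holds trivially for $dr$ in place of $dB_r$. Since $G$ is bounded and Lipschitz, it gives, together with Proposition~\ref{prop:stationary}\,\ref{it:lip},
\begin{equation}\label{eq:field}
 \|E^\eps_{s,t}(x)\|_{2p}\lesssim|t-s|^H,\qquad\|E^\eps_{s,t}(x)-E^\eps_{s,t}(x')\|_p\lesssim|t-s|^H|x-x'|.
\end{equation}
Fix $(t,x)$ and let $\varrho(v)\define\E\langle g(x,Z^x_0)-\bar g(x),g(x,Z^x_v)-\bar g(x)\rangle$. This function is bounded, and it vanishes at infinity by \eqref{eq:mixing}. By \eqref{eq:variance}, the $dB$-part of $E^\eps_t(x)$ has second moment
\begin{equation*}
 H(2H-1)\int_0^t\!\!\int_0^t\varrho\Big(\frac{r-u}\eps\Big)|r-u|^{2H-2}\,dr\,du,
\end{equation*}
which tends to zero by dominated convergence. The $dr$-part is treated in the same way, without the singular kernel. Thus $E^\eps_t(x)\to0$ in $L^2$, and also in $L^p$ by the first bound in \eqref{eq:field}. By \eqref{eq:field} again, the maps $(t,x)\mapsto E^\eps_t(x)\in L^p$ are equicontinuous on the compact set $[0,T]\times Q_M$. Hence
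\begin{equation*}
 \mu_\eps\define\sup_{t\in[0,T],\,x\in Q_M}\|E^\eps_t(x)\|_p\to0.
\end{equation*}

By \eqref{eq:p}, there is a $\nu<1$ with $\gamma<\nu H-\frac1p$ and $\eta<\nu-\frac dp$. Taking a geometric mean with \eqref{eq:field}, we get
\begin{equation*}
 \|E^\eps_{s,t}(x)\|_p\lesssim\mu_\eps^{1-\nu}|t-s|^{\nu H},\qquad\|E^\eps_{s,t}(x)-E^\eps_{s,t}(x')\|_p\lesssim\mu_\eps^{1-\nu}|t-s|^{\nu H}|x-x'|^\nu.
\end{equation*}
Kolmogorov's theorem in $x\in Q_M$ yields $\big\||E^\eps_{s,t}|_\Gamma\big\|_p\lesssim\mu_\eps^{1-\nu}|t-s|^{\nu H}$; passing to a modification is harmless since $\Gamma$ is finite. A second application, to the continuous process $t\mapsto E^\eps_t$ with the norm $|\cdot|_\Gamma$, yields $\|\cE_\eps\|_p\lesssim\mu_\eps^{1-\nu}$.
\end{proof}

We record the two lemmas as
\begin{equation}\label{eq:delta}
 \delta_{\eps,M}\define\cE_\eps+\eps^{\gamma-\alpha}\Lambda_\eps^3\to0\quad\text{in probability, for every }M\in\N.
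\end{equation}
This is the last probabilistic estimate that we need.

\subsection{A Pathwise Bound on the Slow Motion}

We now fix a realization and allow constants to depend on $|Y_0|$ and $|\bB|_{\gamma;[0,T]}$ as well.

\begin{proposition}\label{prop:pathwise}
Suppose that $\delta_{\eps,M}\leq1$ and that $X^\eps$ stays in $Q_M$ on $[0,\tau]$, where $\tau\leq T$. Let $N\define1+|X^\eps|_{\alpha;[0,\tau]}$. Then, for $0\leq s<t\leq\tau$,
\begin{equation}\label{eq:pathwise}
 \big|X^\eps_{s,t}-\bar G(X^\eps_s)\bB_{s,t}\big|\leq CN^\eta|t-s|^{\gamma+\frac12}+C\delta_{\eps,M}N|t-s|^\alpha,
\end{equation}
where $C$ is independent of $\eps$ and $\tau$.
\end{proposition}

\begin{proof}
We drop $\eps$ from $X,Y,E,\Lambda$, and $\cE$. For $x\in Q_M$, let $[x]\in\Gamma$ be obtained by rounding each coordinate towards zero, so that $|x-[x]|\leq\sqrt d\,\eps$. Define
\begin{equation*}
 A_{s,t}(x)\define\int_s^tG(x,Z^{x,\eps}_r)\,d\bB_r=\bar G(x)\bB_{s,t}+E_{s,t}(x),\qquad\Xi_{s,t}\define X_{s,t}-A_{s,t}([X_s]).
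\end{equation*}
Then $X_{s,t}-\bar G(X_s)\bB_{s,t}$ differs from $\Xi_{s,t}$ by $\lesssim(\cE+\eps)|t-s|^\gamma\lesssim\delta_{\eps,M}|t-s|^\alpha$. It is therefore enough to bound $\Xi_{s,t}$ by the right-hand side of \eqref{eq:pathwise}.

\smallskip\noindent\emph{Step 1: Short intervals.} We claim that
\begin{equation}\label{eq:short}
 |\Xi_{s,t}|\lesssim\Lambda^3\rho_s|t-s|^\gamma\quad\text{if }t-s\leq\eps,\qquad\text{where }\rho_s\define e^{-\lambda_0s/\eps}+N\eps^\alpha.
\end{equation}
Put $x\define[X_s]$, $Z\define Z^{x,\eps}$, $U\define(x,Z)$, and $D\define(X-x,Y-Z)$, so that
\begin{equation*}
 \Xi_{s,t}=\int_s^t\phi_r\,d\bB_r,\qquad\phi\define G(U+D)-G(U).
\end{equation*}
For $r\in[s,t]$ and $u\in[0,r]$ we have $|u-s|\leq\eps+(r-u)$, and hence
\begin{equation}\label{eq:Xx}
 |X_u-x|\leq\sqrt d\,\eps+N|u-s|^\alpha\lesssim N\eps^\alpha\Big(1+\frac{r-u}\eps\Big).
\end{equation}
The path $v\mapsto Y_{\eps v}$ solves \eqref{eq:moving} with $x_v=X_{\eps v}$ and the noise built from $W^\eps$. So \eqref{eq:tracking}, started at time $0$, and \eqref{eq:Xx} give
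\begin{equation*}
 |Y_r-Z_r|\leq\Lambda\Big(e^{-\lambda_0r/\eps}(|Y_0|+\Lambda)+\frac{L_M}\eps\int_0^re^{-\lambda_0(r-u)/\eps}|X_u-x|\,du\Big)\lesssim\Lambda^2\rho_s.
\end{equation*}
With all norms taken on $[s,t]$, this and \eqref{eq:Xx} show that $|D|_\infty\lesssim\Lambda^2\rho_s$. The noise cancels in $Y-Z$, which is thus differentiable with derivative at most $\eps^{-1}(L+L_M)|D|_\infty$. Also $\eps^\beta|X|_\beta\leq N\eps^\alpha$. Consequently $\eps^\beta|D|_\beta\lesssim\Lambda^2\rho_s$. Since $\eps^\beta|U|_\beta\leq\Lambda$, we deduce from \eqref{eq:composition} that
\begin{equation*}
 |\phi|_\infty+\eps^\beta|\phi|_\beta\lesssim\Lambda^3\rho_s.
\end{equation*}
Young's inequality \eqref{eq:young} now proves \eqref{eq:short}.

\smallskip\noindent\emph{Step 2: Halving a long interval.} Suppose that $t-s>\eps$, and let $u$ be the midpoint of $[s,t]$. Then $|[X_u]-[X_s]|\leq N|t-s|^\alpha+2\sqrt d\,\eps\lesssim N|t-s|^\alpha$. Recall that $\bar G$ is Lipschitz on the bounded set $Q_M$, that $\cE\leq1$, and that $\alpha\eta=\frac12$. Since $X_{s,t}$ and $A_{s,t}(x)$ are additive in the interval, we obtain
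\begin{equation}\label{eq:halving}
 |\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}|=\big|A_{u,t}([X_u])-A_{u,t}([X_s])\big|\lesssim N^\eta|t-s|^{\gamma+\frac12}.
\end{equation}

\smallskip\noindent\emph{Step 3: Summation.} Given any $s<t$, let $k\geq0$ be the least integer with $\ell\define2^{-k}(t-s)\leq\eps$, and halve $[s,t]$ repeatedly until it is cut into $2^k$ pieces. Every interval that gets halved is longer than $\eps$. Hence \eqref{eq:halving} and \eqref{eq:short} give
\begin{equation*}
 |\Xi_{s,t}|\lesssim N^\eta\sum_{j=0}^{k-1}2^j\big(2^{-j}|t-s|\big)^{\gamma+\frac12}+\Lambda^3\ell^\gamma\sum_{i=0}^{2^k-1}\rho_{s+i\ell}.
\end{equation*}
As $\gamma>\frac12$, the first term is $\lesssim N^\eta|t-s|^{\gamma+\frac12}$. For the second, note that either $k=0$ or $\ell>\frac\eps2$. In both cases $2^k\lesssim\eps^{-1}$ and $\sum_ie^{-\lambda_0(s+i\ell)/\eps}\lesssim1$. Moreover $\ell^\gamma\leq\eps^{\gamma-\alpha}2^{-k\alpha}|t-s|^\alpha$. The second term is therefore
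\begin{equation*}
 \lesssim\Lambda^3\eps^{\gamma-\alpha}\big(1+N\eps^\alpha2^{k(1-\alpha)}\big)|t-s|^\alpha\lesssim\delta_{\eps,M}\big(1+N\eps^{2\alpha-1}\big)|t-s|^\alpha.
\end{equation*}
Since $\alpha>\frac12$ and $N\geq1$, this is $\lesssim\delta_{\eps,M}N|t-s|^\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Part \ref{it:law} is contained in Proposition~\ref{prop:stationary}, and the well-posedness of \eqref{eq:averaged} was shown after Proposition~\ref{prop:nr}. Let $\alpha'<\alpha$. By \eqref{eq:delta} and a diagonal argument, every sequence $\eps\to0$ has a subsequence along which, almost surely, $\delta_{\eps,M}\to0$ for all $M\in\N$. It suffices to show that $X^\eps\to\bar X$ in $\C^{\alpha'}$ almost surely along such a subsequence.

Fix a realization for which $\delta_{\eps,M}\to0$ for all $M$, and choose $M>|\bar X|_{\infty;[0,T]}$. Let $\tau_\eps$ be the first time at which $X^\eps$ reaches $\partial Q_M$, or $T$ if this does not happen on $[0,T]$. The number $N_\eps\define1+|X^\eps|_{\alpha;[0,\tau_\eps]}$ is finite. As $\bar G$ is bounded, \eqref{eq:pathwise} shows that, for small $\eps$,
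\begin{equation*}
 N_\eps\lesssim1+N_\eps^\eta+\delta_{\eps,M}N_\eps.
\end{equation*}
Since $\eta<1$ and $\delta_{\eps,M}\to0$, the $N_\eps$ are bounded. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which $\tau_\eps\to\tau$ and $X^\eps_{\cdot\wedge\tau_\eps}\to\tilde X$ in $\C^{\alpha'}([0,T])$, for some $\tau\leq T$ and $\tilde X\in\C^\alpha$. Letting $\eps\to0$ in \eqref{eq:pathwise}, we find
\begin{equation*}
 \big|\tilde X_{s,t}-\bar G(\tilde X_s)\bB_{s,t}\big|\lesssim|t-s|^{\gamma+\frac12},\qquad0\leq s<t<\tau.
\end{equation*}
The exponent exceeds $1$. Summing over partitions of vanishing mesh thus gives $\tilde X_t=X_0+\int_0^t\bar G(\tilde X)\,d\bB$ on $[0,\tau]$, and $\tilde X=\bar X$ on this interval by uniqueness.

In particular, $X^\eps_{\tau_\eps}$ converges to $\bar X_\tau$, which is an interior point of $Q_M$. This forces $\tau_\eps=T$ for small $\eps$. Hence $X^\eps\to\bar X$ in $\C^{\alpha'}([0,T],\R^d)$ along the further subsequence. The limit does not depend on the subsequences chosen, and the proof is complete.
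\end{proof}

\end{document}
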